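\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}

\title[The phase transition for Bernoulli convolutions]{A short proof of the linear response phase transition for Bernoulli convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu_\lambda$ be the Bernoulli convolution with parameter $\lambda\in(0,1)$, and let $W$ be a Weierstrass function of H\"older exponent $\alpha$. Fu proved that $\lambda\mapsto\int W\,d\mu_\lambda$ is differentiable almost everywhere above $2^{-1/(1-\alpha)}$ and almost nowhere below it. We give a short proof of the full theorem. Above the threshold it uses a telescoping product and one fractional moment. Below the threshold it replaces the random series by its tangent line and applies Fatou's lemma.
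\end{abstract}

\maketitle

\section{Introduction}

Let $\omega_0,\omega_1,\dots$ be independent fair signs, and put
\[
X(\lambda)=X_\omega(\lambda):=\sum_{k\ge0}\omega_k\lambda^k,\qquad \lambda\in(0,1).
\]
The law $\mu_\lambda$ of $X(\lambda)$ is the \emph{Bernoulli convolution}. Its dimension and absolute continuity have a long history, for which we mention only \cite{Er,So,PS,Ho}.

The \emph{linear response problem}, going back to Ruelle \cite{Ru} in smooth dynamics, asks here whether
\[
h_\phi(\lambda):=\int\phi\,d\mu_\lambda=\E\,\phi(X(\lambda))
\]
is differentiable. For $\phi\in C^1$ one can differentiate under the expectation; see \cite{AB,Kl} for stronger forms of regularity of $\lambda\mapsto\mu_\lambda$. H\"older observables were studied by Fu \cite{Fu}, who found an exact threshold for the Weierstrass function
\[
W(x)=\sum_{n\ge0}a^n\cos(2\pi b^nx),\qquad 0<a<1<b,\quad ab>1.
\]
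To state it, set
\[
\alpha=\frac{\log(1/a)}{\log b},\qquad d(\lambda)=\frac{\log 2}{\log(1/\lambda)},\qquad \lambda_c=2^{-1/(1-\alpha)}.
\]
Thus $d$ is increasing, $d(\lambda_c)=1-\alpha$, and $\lambda_c<\frac12$.

\begin{thm}[{\cite[Theorem 1.3]{Fu}}]\label{thm:main}
The function $h=h_W$ is differentiable at almost every $\lambda\in(\lambda_c,1)$. At almost every $\lambda\in(0,\lambda_c)$,
\[
\limsup_{t\to0}\frac{|h(\lambda+t)-h(\lambda)|}{|t|}=\infty.
\]
\end{thm}

Our purpose is to give a simpler proof of this theorem. Apart from standard real analysis, it quotes only a classical theorem of Pisot, which \cite{Fu} also needs. There are three simplifications.

First, Fu's proof of differentiability uses a sixth moment computation, two Borel--Cantelli arguments, lower bounds on individual cosines, and a comparison of nearby parameters in three ranges of scales. We instead bound every difference quotient at $\lambda$ by Fourier coefficients of $\mu_\lambda$ \emph{at the same parameter} (Lemma \ref{lm:tel}). One moment of small order then suffices, and it follows by induction from a single integration by parts (Lemma \ref{lm:mom}).

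Second, the lower bound on Fourier coefficients in \cite{Fu} comes from an $L^1$ limit theorem that relies on the sixth moment estimate. We observe that a mean value and Fatou's lemma are enough (Lemma \ref{lm:low}). This makes the two halves of the proof independent.

Third, Fu isolates one term of the Weierstrass series by nonstationary phase, with cutoffs that are uniform on a parameter interval. We replace $X$ by its tangent line at a single parameter (Lemma \ref{lm:lin}), after which the term is isolated by an exact identity.

Several ingredients are taken from \cite{Fu}: working with $-\log|\cos|$ and its mean, singling out the sequences of nearly maximal slope, the separation condition that permits this, and the appeal to Pisot's theorem. We prove all of these steps below. Lemma \ref{lm:tel} is a finite difference form of a derivative bound in \cite[\S2.1]{Fu}. Lemma \ref{lm:mom} is an exponential moment bound of a kind familiar for lacunary sums and products; compare \cite{Ai,AHL}. Testing a Weierstrass series against a kernel with prescribed Fourier support is classical; see \cite{Jo}.

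Fu also proves two results on general H\"older observables. They play no role in Theorem \ref{thm:main}, but we include short proofs. Let $C^\theta$ be the Banach space of bounded $\theta$-H\"older functions on $\R$.

\begin{thm}[{\cite[Theorem 1.1]{Fu}}]\label{thm:ac}
Given $\epsilon>0$, there is $\gamma>0$ such that $h_\phi$ is absolutely continuous on $[2^{-1/2}+\epsilon,1-\epsilon]$ whenever $\phi$ is H\"older with exponent greater than $1-\gamma$.
\end{thm}

\begin{thm}[{cf.\ \cite[Theorem 1.2]{Fu}}]\label{thm:gen}
Let $\theta\in(0,1)$, and suppose that $\mu_\lambda$ is not absolutely continuous, as is the case when its Hausdorff dimension is less than one. Then $h_\phi$ is not differentiable at $\lambda$ for a residual set of $\phi\in C^\theta$.
\end{thm}

The two assertions of Theorem \ref{thm:main} are proved in \S\ref{sec:diff} and \S\ref{sec:nondiff}. Theorems \ref{thm:ac} and \ref{thm:gen} are proved in \S\ref{sec:holder}.

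\section{Proof of a.e.\ Differentiability}\label{sec:diff}

We begin with notation used throughout. Write $e(x)=e^{2\pi ix}$ and
\[
P_\lambda(R):=\E\,e(RX(\lambda))=\prod_{j\ge0}\cos(2\pi R\lambda^j),\qquad\text{so that}\qquad h(\lambda)=\sum_{n\ge0}a^nP_\lambda(b^n).
\]
The product of the factors with $j\ge k$ is $P_\lambda(R\lambda^k)$. The function $g(t):=-\log|\cos 2\pi t|$ is nonnegative and $1$-periodic, and has the classical mean value $\int_0^1g=\log2$.

\subsection{Telescoping the product}

\begin{lm}\label{lm:tel}
If $0<\lambda,\nu\le v<1$ and $R>0$, then
\[
|P_\nu(R)-P_\lambda(R)|\le 2\pi R\,|\nu-\lambda|\sum_{k\ge1}kv^{k-1}\,|P_\lambda(R\lambda^{k+1})|.
\]
\end{lm}

\begin{proof}
Change $\lambda$ to $\nu$ one factor at a time, setting
\[
\Pi_k=\prod_{j\le k}\cos(2\pi R\nu^j)\prod_{j>k}\cos(2\pi R\lambda^j).
\]
Then $\Pi_0=P_\lambda(R)$ and $\Pi_k\to P_\nu(R)$. Bounding the factors with $j<k$ by one gives
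\[
|\Pi_k-\Pi_{k-1}|\le2\pi R\,|\nu^k-\lambda^k|\,|P_\lambda(R\lambda^{k+1})|.
\]
Use $|\nu^k-\lambda^k|\le kv^{k-1}|\nu-\lambda|$ and sum over $k$.
\end{proof}

\subsection{A moment of small order}

\begin{lm}\label{lm:mom}
Let $J=[u,v]\subset(0,1)$ and $0<s<d(u)$. There are $p\in(0,1)$ and $A<\infty$ such that
\[
\int_J|P_\lambda(R\lambda^k)|^p\,d\lambda\le A\,(Ru^k)^{-sp}\qquad(R>0,\ k\ge1).
\]
\end{lm}

\begin{proof}
Since $\int_0^1g=\log 2>s\log(1/u)$, we can fix $M$ so that the Lipschitz function $f=\min(g,M)$ has mean $\bar f>s\log(1/u)$. Below, $C$ denotes constants depending only on $M$ and $v$. For $p\in(0,1)$ to be chosen, let $G=e^{-pf}$. Its mean satisfies $\bar G\le1-p\bar f+Cp^2$, and the periodic function $\Gamma(t)=\int_0^t(G-\bar G)$ satisfies $|\Gamma|\le Mp$.

Fix $R$ and put
\[
F_k(\lambda)=\prod_{j\ge k}G(R\lambda^j),\qquad I_k=\int_JF_k\,d\lambda.
\]
As $|P_\lambda(R\lambda^k)|^p\le F_k\le1$, it suffices to bound $I_k$. Write $y(\lambda)=R\lambda^k$. The function $F_{k+1}$ is Lipschitz on $J$, and logarithmic differentiation gives, almost everywhere,
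\begin{equation}\label{eq:logder}
|F_{k+1}'|\le Cp\,F_{k+1}\sum_{i\ge1}R(k+i)\lambda^{k+i-1}\le Cp\,F_{k+1}\,y',
\end{equation}
because $k+i\le k(1+i)$. Now integrate by parts:
\begin{align*}
I_k-\bar GI_{k+1}&=\int_J(\Gamma\circ y)'\,\frac{F_{k+1}}{y'}\\
&=\Big[\Gamma(y)\frac{F_{k+1}}{y'}\Big]_u^v-\int_J\Gamma(y)F_{k+1}\Big(\frac1{y'}\Big)'-\int_J\Gamma(y)\frac{F_{k+1}'}{y'}.
\end{align*}
The function $1/y'$ is positive, monotone and at most $(Ru^k)^{-1}$, so the first two terms contribute at most $3M(Ru^k)^{-1}$. By \eqref{eq:logder} and $|\Gamma|\le Mp$, the last contributes at most $Cp^2I_{k+1}$. Hence
\begin{equation}\label{eq:rec}
I_k\le(1-p\bar f+Cp^2)\,I_{k+1}+3M(Ru^k)^{-1}.
\end{equation}

Since $\bar f>s\log(1/u)$, we can fix $p<\min(1,1/s)$ so small that
\[
q:=(1-p\bar f+Cp^2)\,u^{-sp}\in(0,1).
\]
Let $A=\max(1,3M/(1-q))$. We prove $I_k\le A(Ru^k)^{-sp}$ by downward induction on $k$. This is trivial when $Ru^k\le1$, and hence for all large $k$. If $Ru^k>1$ and the bound holds for $k+1$, then \eqref{eq:rec} gives $I_k\le(qA+3M)(Ru^k)^{-sp}\le A(Ru^k)^{-sp}$.
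\end{proof}

\subsection{Concluding the proof}

Given $\lambda_0\in(\lambda_c,1)$, choose $s$ with $1-\alpha<s<\min(1,d(\lambda_0))$. Since $\lambda_0<\lambda_0^s$, there is an interval $J=[u,v]\subset(0,1)$ with $u<\lambda_0<v$, $s<d(u)$ and $v<u^s$. By Lemma \ref{lm:tel}, for distinct $\lambda,\nu\in J$,
\begin{equation}\label{eq:dom}
a^n\frac{|P_\nu(b^n)-P_\lambda(b^n)|}{|\nu-\lambda|}\le L_n(\lambda):=2\pi(ab)^n\sum_{k\ge1}kv^{k-1}|P_\lambda(b^n\lambda^{k+1})|.
\end{equation}
Take $p$ from Lemma \ref{lm:mom}. Since $x\mapsto x^p$ is subadditive and $ab=b^{1-\alpha}$,
\[
\int_J\Big(\sum_{n\ge0}L_n\Big)^p\,d\lambda\le C\sum_{n\ge0}b^{(1-\alpha-s)np}\sum_{k\ge1}k^p\Big(\frac v{u^s}\Big)^{kp}<\infty.
\]
So $\sum_nL_n(\lambda)<\infty$ for almost every $\lambda\in(u,v)$. At such a point, \eqref{eq:dom} and dominated convergence show that $h$ is differentiable, with the absolutely convergent expansion
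\[
h'(\lambda)=\sum_{n\ge0}a^n\,\partial_\lambda P_\lambda(b^n).
\]
Countably many intervals $(u,v)$ cover $(\lambda_c,1)$, and the first assertion of Theorem \ref{thm:main} follows.\qed

\section{Proof of a.e.\ Non-differentiability}\label{sec:nondiff}

Since $\lambda_c<\frac12$, the second assertion of Theorem \ref{thm:main} follows at once from two propositions.

\begin{prop}\label{prop:big}
For almost every $\lambda\in(0,\lambda_c)$, the sequence $(ab)^nP_\lambda(b^n)$ is unbounded.
\end{prop}

\begin{prop}\label{prop:lip}
For almost every $\lambda\in(0,\frac12)$, if $h(\lambda+t)-h(\lambda)=O(|t|)$ as $t\to0$, then the sequence $(ab)^nP_\lambda(b^n)$ is bounded.
\end{prop}

We prove the first in \S\ref{sub:low} and the second in \S\S\ref{sub:sep}--\ref{sub:end}.

\subsection{Lower bounds along a subsequence}\label{sub:low}

\begin{lm}\label{lm:low}
Let $R_j\to\infty$. For almost every $\lambda\in(0,1)$,
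\[
\Lambda(\lambda):=\liminf_{j\to\infty}\frac{-\log|P_\lambda(R_j\lambda)|}{\log R_j}\le d(\lambda).
\]
\end{lm}

\begin{proof}
Let $\Phi(T)=\int_0^Tg(t)\,dt/t$. Since $g(t)=O(t^2)$ near zero, $\Phi(T)=O(T)$ for $T\le1$. Since $g-\log2$ has a bounded primitive, $\Phi(T)=\log2\cdot\log^+T+O(1)$ for all $T>0$. For $[u,v]\subset(0,1)$ and $k\ge1$, we therefore have
\[
\int_u^vg(R\lambda^k)\frac{d\lambda}\lambda=\frac{\Phi(Rv^k)-\Phi(Ru^k)}k\le
\begin{cases}\log2\cdot\log(v/u)+C/k,&Rv^k>1,\\ CRv^k,&Rv^k\le1.\end{cases}
\]
For large $R$, the first case occurs for at most $\log R/\log(1/v)$ values of $k$. Summing over $k\ge1$ gives
\[
\int_u^v-\log|P_\lambda(R\lambda)|\,\frac{d\lambda}\lambda\le d(v)\log(v/u)\log R+O(\log\log R).
\]
The integrand is nonnegative, so Fatou's lemma yields
\[
\int_u^v\Lambda(\lambda)\frac{d\lambda}\lambda\le d(v)\int_u^v\frac{d\lambda}\lambda.
\]
Now shrink $[u,v]$ to a Lebesgue point of $\Lambda$.
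\end{proof}

Lemma \ref{lm:low} omits the factor $\cos(2\pi R)$ of $P_\lambda(R)$, which does not depend on $\lambda$. As in \cite[\S5.3]{Fu}, we handle it with Pisot's theorem \cite{Pi}, \cite[Chapter I]{Sa}. Write $\|\cdot\|$ for the distance to $\Z$. The theorem says that \emph{if $b>1$, $\xi>0$ and $\sum_n\|\xi b^n\|^2<\infty$, then $b$ is an algebraic integer whose other conjugates have modulus less than one; in particular, $\|b^n\|\to0$.}

\begin{proof}[Proof of Proposition \ref{prop:big}]
There are infinitely many $n$ with $|\cos2\pi b^n|\ge1/n$. Otherwise, the inequality $\|4x\|\le|\cos2\pi x|$ would make $\|4b^n\|$ square summable, and Pisot's theorem would give $\cos2\pi b^n\to1$, a contradiction.

Enumerate these integers as $n_j$ and apply Lemma \ref{lm:low} to $R_j=b^{n_j}$. For almost every $\lambda<\lambda_c$ there is $\sigma$ with $\Lambda(\lambda)<\sigma<1-\alpha$. Then, for infinitely many $j$,
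\[
(ab)^{n_j}|P_\lambda(R_j)|=R_j^{1-\alpha}\,|\cos2\pi R_j|\,|P_\lambda(R_j\lambda)|\ge n_j^{-1}b^{(1-\alpha-\sigma)n_j},
\]
and the right side tends to infinity.
\end{proof}

\subsection{Separation of slopes}\label{sub:sep}

Write $V=X'(\lambda)=\sum_{k\ge1}k\omega_k\lambda^{k-1}$. As $\omega$ varies, $V$ ranges over a compact set $\cV\subset[-B,B]$, where $B=(1-\lambda)^{-2}$. Let $C_K$ be the event $\omega_1=\dots=\omega_K=1$. The next lemma is a pointwise version of \cite[\S5.2]{Fu}.

\begin{lm}\label{lm:sep}
For almost every $\lambda\in(0,\frac12)$, we have $0\notin\cV$, and there are $K\ge1$ and $\psi\in C_c^\infty(\R)$ with $\psi(0)=0$ such that, for every $\omega$,
\begin{equation}\label{eq:psi}
\psi(V)=\mathbf 1_{C_K}(\omega),\qquad \psi(b^\ell V)=0\quad(\ell\in\Z\setminus\{0\}).
\end{equation}
\end{lm}

\begin{proof}
Fix $c\in[0,1)$. We first show that $cB\notin\cV$ for almost every $\lambda\in(0,\frac12)$. The parameters to be excluded are the zeros of the analytic functions
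\[
D_\omega(\lambda)=\sum_{k\ge1}k(\omega_k-c)\lambda^{k-1},
\]
none of which vanishes at $0$. Each such zero is a simple zero of some derivative $D_\omega^{(r)}$. It therefore lies in one of the countably many sets
\[
Z=\{\lambda\in I:\ \text{for some }\omega,\ D_\omega^{(r)}(\lambda)=0\text{ and }|D_\omega^{(r+1)}|\ge1/j\text{ on }I\},
\]
where $r\ge0$, $j\ge1$, and $I\subset(0,\frac12)$ is a compact interval with rational endpoints. Fix $\rho\in(\max I,\frac12)$. If $\lambda,\tilde\lambda\in Z$ come from sequences $\omega,\tilde\omega$ that agree in places $1,\dots,N$, then
\[
|\lambda-\tilde\lambda|/j\le|D_\omega^{(r)}(\tilde\lambda)|=|D_\omega^{(r)}(\tilde\lambda)-D_{\tilde\omega}^{(r)}(\tilde\lambda)|\le C\rho^N,
\]
with $C$ independent of $N$. So $Z$ is covered by $2^N$ intervals of length $O(\rho^N)$, and is null.

Apply this with $c=0$ and $c=b^{-\ell}$, $\ell\ge1$. For almost every $\lambda$, the set $\cV$ omits $0$, so that $S=\{0\}\cup\bigcup_{\ell\ne0}b^\ell\cV$ is closed, and $S$ omits $B$. (For $\ell<0$ we have $b^\ell\cV\subset(-B,B)$.)

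Fix such a $\lambda$, and put $w_k=k\lambda^{k-1}$ and $T_K=\sum_{k>K}w_k$. Since $\lambda<\frac12$, the $w_k$ decrease and $T_K/w_K\to\lambda/(1-\lambda)<1$. Take $K$ so large that $T_K<w_K$ and $[B-2T_K,B]$ misses $S$. On $C_K$ the slope $V$ lies in this interval, while off $C_K$ we have $V\le B-2w_K$. It remains to choose $\psi$ equal to one on $[B-2T_K,B]$ and zero on the disjoint closed set $S\cup(-\infty,B-2w_K]$.
\end{proof}

\subsection{Passing to the tangent line}

Fix $\lambda$, write $X=X(\lambda)$, and define the bounded continuous function
\[
\tilde h(t):=\E\,W(X+tV),\qquad t\in\R.
\]
The H\"older condition only gives $h(\lambda+t)-\tilde h(t)=O(|t|^{2\alpha})$. After one integration, however, the error is as small as we need for every $\alpha$.

\begin{lm}\label{lm:lin}
If $0\notin\cV$, then $\displaystyle\int_0^t\big(h(\lambda+\tau)-\tilde h(\tau)\big)\,d\tau=O(t^2)$ as $t\to0$.
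\end{lm}

\begin{proof}
Uniformly in $\omega$, we have $X'(\lambda+\tau)=V+O(|\tau|)$ and $X(\lambda+t)=X+tV+O(t^2)$. Since $W$ is bounded and continuous,
\begin{align*}
V\int_0^tW(X(\lambda+\tau))\,d\tau&=\int_0^tW(X(\lambda+\tau))X'(\lambda+\tau)\,d\tau+O(t^2)\\
&=\int_X^{X+tV}W(x)\,dx+O(t^2)\\
&=V\int_0^tW(X+\tau V)\,d\tau+O(t^2).
\end{align*}
Divide by $V$, which is bounded away from zero, and take expectations.
\end{proof}

\subsection{Concluding the proof}\label{sub:end}

\begin{proof}[Proof of Proposition \ref{prop:lip}]
Let $\lambda,K,\psi$ be as in Lemma \ref{lm:sep}, and assume that $h(\lambda+t)-h(\lambda)=O(|t|)$. Put
\[
H(t)=\int_0^t\big(\tilde h(\tau)-h(\lambda)\big)\,d\tau.
\]
By Lemma \ref{lm:lin}, $|H(t)|\le Ct^2$ for small $t$. Since $\tilde h$ is bounded, this holds for all $t\in\R$ with a larger $C$. Let $\kappa$ be the Schwartz function with $\int\kappa(t)e(t\xi)\,dt=\psi(\xi)$. As $\int\kappa=\psi(0)=0$, integration by parts gives
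\begin{equation}\label{eq:upper}
\int\kappa(t)\,\tilde h(t/b^n)\,dt=-b^n\int\kappa'(t)\,H(t/b^n)\,dt=O(b^{-n}).
\end{equation}

On the other hand, the symmetry $\omega\mapsto-\omega$ gives $\tilde h(t)=\sum_{m\ge0}a^m\,\E\,e(b^mX+b^mtV)$. By Fubini's theorem and \eqref{eq:psi}, the integral in \eqref{eq:upper} is exactly
\[
\sum_{m\ge0}a^m\,\E\big[e(b^mX)\,\psi(b^{m-n}V)\big]=a^n\,\E\big[e(b^nX)\,\mathbf 1_{C_K}\big].
\]
By independence, its modulus is
\[
2^{-K}a^n\,|\cos2\pi b^n|\prod_{k>K}|\cos(2\pi b^n\lambda^k)|\ \ge\ 2^{-K}a^n|P_\lambda(b^n)|.
\]
Comparing with \eqref{eq:upper}, we obtain $(ab)^nP_\lambda(b^n)=O(1)$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{General H\"older Observables}\label{sec:holder}

\subsection{Proof of Theorem \ref{thm:ac}}

This is Fu's argument, reduced to the one case that the theorem requires. It rests on the following estimate of Peres and Schlag \cite{PS}, in the form used in \cite[\S2.3]{Fu}: \emph{for each small $\delta>0$ there is $\gamma>0$ with}
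\[
\int_{1/2+\delta}^{2^{-1/2}}\int_\R(1+\xi^2)^\gamma|P_\lambda(\xi)|^2\,d\xi\,d\lambda<\infty.
\]

Every $\lambda\in J=[2^{-1/2}+\epsilon,1-\epsilon]$ has a power $\lambda^m\in(\frac12,2^{-1/2})$, and $|P_\lambda|\le|P_{\lambda^m}|$. By compactness, there is $\gamma\in(0,\frac12)$ for which $N(\lambda)=\big\||\xi|^\gamma P_\lambda(\xi)\big\|_{L^2(d\xi)}$ belongs to $L^2(J)$. Let $\nu\uparrow v=\lambda$ in Lemma \ref{lm:tel}. Minkowski's inequality and rescaling then give
\[
\big\||\xi|^{\gamma-1}\partial_\lambda P_\lambda(\xi)\big\|_{L^2(d\xi)}\le2\pi N(\lambda)\sum_{k\ge1}k\lambda^{k-1-(k+1)(\gamma+1/2)}\le CN(\lambda).
\]
Multiplying by a smooth cutoff, we may assume that $\phi$ has compact support. Then $\phi$ lies in the Sobolev space $H^{1-\gamma}$. Hence $\hat\phi(\xi)=\int\phi(x)e(-x\xi)\,dx$ is integrable and $h_\phi(\lambda)=\int\hat\phi(\xi)P_\lambda(\xi)\,d\xi$. By Cauchy--Schwarz, $\hat\phi(\xi)\,\partial_\lambda P_\lambda(\xi)$ is integrable on $J\times\R$. Fubini's theorem now exhibits $h_\phi$ as an indefinite integral.\qed

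\subsection{Proof of Theorem \ref{thm:gen}}

Consider the bounded linear functionals
\[
\phi\mapsto n\big(h_\phi(\lambda+1/n)-h_\phi(\lambda)\big)
\]
on $C^\theta$, for large $n$. If their norms are unbounded, the Banach--Steinhaus theorem gives the conclusion. Otherwise, letting $n\to\infty$ gives
\begin{equation}\label{eq:bs}
|\E[\phi'(X)V]|\le C\|\phi\|_{C^\theta}\qquad(\phi\in C^1\cap C^\theta).
\end{equation}

The maximum of $X$ is attained only at $\omega=(1,1,\dots)$, where $V>1$. By compactness, this maximum lies in a bounded open interval $I$ such that $X\in I$ implies $V\ge1$. Let $w$ be continuous and supported in $I$, with $0\le w\le1$, and put $\phi(x)=\int_{-\infty}^xw$. Then
\[
|\phi(x)-\phi(y)|\le\min(|x-y|,\|w\|_1)\le|x-y|^\theta\|w\|_1^{1-\theta},
\]
so \eqref{eq:bs} gives $\int w\,d\mu_\lambda\le C\|w\|_1^{1-\theta}$. Thus $\mu_\lambda(U)\le C|U|^{1-\theta}$ for open $U\subset I$, and $\mu_\lambda|_I$ is absolutely continuous. For large $K$, conditioning on $\omega_0=\dots=\omega_K=1$ forces $X\in I$ and makes its law an affine copy of $\mu_\lambda$. Hence $\mu_\lambda$ is absolutely continuous, contrary to the hypothesis.\qed

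\end{document}
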